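\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On the Heisenberg scaling of quantum Fisher information for fully PPT states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there are states of $N$ qubits which have a positive partial transpose across every bipartition and whose quantum Fisher information, with respect to the collective spin, is of order $N^2$. For particles of dimension $q$ we show that the optimal coefficient of $N^2$ differs from one by a quantity of order exactly $q^{-1/2}$. Both results extend to all metric adjusted skew informations.

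\smallskip
\noindent 2020 {\sl Mathematics Subject Classification.} Primary 81P40, 81P50; Secondary 47A63, 60B20, 82B20.

\noindent {\sl Key words and phrases.} Quantum Fisher information, bound entanglement, partial transpose, skew information.
\end{abstract}

\section{Introduction}

In \cite{PS} Pezz\'e and Smerzi showed that entanglement is necessary if an interferometer is to beat the shot-noise limit. The precision with which a phase $\theta$ can be estimated from $e^{-i\theta H}\rho e^{i\theta H}$ is governed by the {\em quantum Fisher information}
\begin{equation}\label{FQ}
F_Q(\rho,H)=2\sum_{\lambda_j+\lambda_k>0}\frac{(\lambda_j-\lambda_k)^2}{\lambda_j+\lambda_k}\,|H_{jk}|^2,
\end{equation}
where the $\lambda_j$ are the eigenvalues of the state $\rho$ and the $H_{jk}$ are the entries of $H$ in a corresponding eigenbasis. For $N$ qubits and the collective spin $J_z=\frac12\sum_i\sigma_z^{(i)}$, separable states satisfy $F_Q\le N$. General states satisfy $F_Q\le N^2$, and growth of this order is called {\em Heisenberg scaling}.

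It is natural to ask how weak the entanglement behind Heisenberg scaling can be. A state is {\em fully PPT} if its partial transpose with respect to every set of particles is positive. No singlet can be distilled from such a state, however the particles are divided into two groups \cite{HHH}. T\'oth \cite{Toth} asked whether fully PPT states can violate the Fisher information bounds for separable states at all.

Czekaj, Przysi\c{e}\.zna, Horodecki and Horodecki \cite{CPHH} obtained Heisenberg scaling with states that are PPT with respect to each single qubit, though not with respect to larger sets. They asked what happens when all bipartitions are PPT, and whether bound entanglement imposes a threshold on the coefficient of $N^2$. T\'oth and V\'ertesi \cite{TV} then found a fully PPT state of four qubits with $F_Q=4.0088$. Its tensor powers give $F_Q=1.0022\,N$, and the true order of growth in $N$ was left open. For two particles of large dimension, P\'al, T\'oth, Bene and V\'ertesi \cite{PTBV} showed that PPT states are almost as good as maximally entangled ones. To our knowledge, no superlinear growth in $N$ has been obtained for fully PPT states in any fixed local dimension.

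We prove in Section \ref{qubits} that fully PPT states of qubits attain Heisenberg scaling, namely that
$$
\max_{\rho\ \text{fully PPT}}F_Q(\rho,J_z)\ge cN^2
$$
for an absolute constant $c>0$. In Section \ref{dimension} we consider particles of dimension $q$ and show that, for large $N$, the maximum lies between $(1-Cq^{-1/2})N^2$ and $(1-\frac18q^{-1/2})N^2$, where $C$ is an absolute constant. The upper bound uses only the transposes of single particles, so it also answers the threshold question for the class of states considered in \cite{CPHH}.

The construction has two steps. We first place a bipartite PPT state from \cite{HPHH} on each edge of a graph and obtain a fully PPT state whose Fisher information is the mean square magnetization of an Ising model. We then encode each particle in a block of qubits, in such a way that every off-diagonal entry of the state changes exactly one qubit of the block. Transposing a qubit then has, on each entry, either no effect or the effect of transposing the whole block. The encoding does not preserve positivity, but random signs restore it at the cost of a factor independent of $N$.

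\section{Operator monotone functions and skew informations}\label{skew}

All Hilbert spaces are finite dimensional, and states need not be faithful. We write $\|\cdot\|_s$ for the Schatten norms and $\|\cdot\|$ for the operator norm.

Let ${\cal F}_{op}$ be the set of operator monotone functions $f:(0,\infty)\to(0,\infty)$ with $f(1)=1$ and $f(t)=tf(1/t)$. The mean $m_f(x,y)=yf(x/y)$ extends continuously to $x,y\ge0$, with $m_f(x,0)=xf(0)$. It satisfies \cite{KA}
\begin{equation}\label{means}
\frac{2xy}{x+y}\le m_f(x,y)\le\frac{x+y}{2}.
\end{equation}
One calls $f$ {\em regular} if $f(0)>0$.

\begin{definition}[\cite{Hansen}]
For regular $f\in{\cal F}_{op}$, the metric adjusted skew information of a state $\rho$ and a self-adjoint matrix $A$ is
$$
I^f_\rho(A)=\frac{f(0)}2\sum_{\lambda_j+\lambda_k>0}\frac{(\lambda_j-\lambda_k)^2}{m_f(\lambda_j,\lambda_k)}\,|A_{jk}|^2 .
$$
\end{definition}

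For $f(t)=(1+t)/2$ one has $4I^f_\rho(A)=F_Q(\rho,A)$. We need the following result, see \cite{GII} and \cite[Theorem 5.1]{GHI}.

\begin{theorem}\label{tilde}
If $f\in{\cal F}_{op}$ is regular, then
$\tilde f(t)=\frac12\left[(t+1)-(t-1)^2f(0)/f(t)\right]$
belongs to ${\cal F}_{op}$, and $\tilde f(0)=0$.
\end{theorem}

\begin{proposition}\label{three}
Let $f\in{\cal F}_{op}$ be regular. Then
\begin{enumerate}[(i)]
\item $I^f_\rho(A)\ge\frac12f(0)F_Q(\rho,A)$;
\item if $\rho A\rho=0$, then $I^f_\rho(A)=\Tr\rho A^2$;
\item $I^f_\rho(A)\le\Tr\rho A^2-\|\rho^{1/2}A\rho^{1/2}\|_1^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (i) follows from the upper bound in (\ref{means}). The definition of $\tilde f$ gives
$$
I^f_\rho(A)=\Tr\rho A^2-\sum_{j,k}m_{\tilde f}(\lambda_j,\lambda_k)|A_{jk}|^2 .
$$
Since $\tilde f(0)=0$, only terms with $\lambda_j\lambda_k>0$ contribute to the sum, and (ii) follows.

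For (iii), choose a self-adjoint unitary $W$ with $\Tr(\rho^{1/2}A\rho^{1/2}W)=\|\rho^{1/2}A\rho^{1/2}\|_1$. By (\ref{means}) applied to $\tilde f$ we have $\lambda_j\lambda_k\le m_{\tilde f}(\lambda_j,\lambda_k)(\lambda_j+\lambda_k)/2$. The Cauchy--Schwarz inequality yields
$$
\Big|\sum_{j,k}\sqrt{\lambda_j\lambda_k}\,A_{jk}W_{kj}\Big|^2
\le\sum_{j,k}m_{\tilde f}(\lambda_j,\lambda_k)|A_{jk}|^2\cdot
\sum_{j,k}\frac{\lambda_j+\lambda_k}2|W_{jk}|^2 ,
$$
and the last factor is $\Tr\rho W^2=1$.
\end{proof}

\section{Some preliminary results}

Consider finitely many particles, each with a distinguished orthonormal basis. The product basis is indexed by strings $x=(x_i)$, and we write $T(x,y)$ for the entries of a matrix $T$.

\begin{definition}
For a set $S$ of particles, let $\gamma_S(x,y)$ be the pair obtained from $(x,y)$ by exchanging $x_i$ and $y_i$ for all $i\in S$. The partial transpose of $T$ is $T^{\Gamma_S}(x,y)=T(\gamma_S(x,y))$. We call $T$ invariant if $T^{\Gamma_S}=T$ for every $S$. A state $\rho$ is fully PPT if $\rho^{\Gamma_S}\ge0$ for every $S$.
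\end{definition}

Positivity of $\rho^{\Gamma_S}$ does not depend on the local bases. Invariance only has to be checked for one particle at a time. Diagonal matrices are invariant, and invariant matrices are symmetric.

We shall use two probabilistic results. The first is the case $\varepsilon=1/2$ of \cite[Corollary 3.12]{BvH}.

\begin{theorem}\label{norm}
There is an absolute constant $C_0$ with the following property. Let $Y$ be a real symmetric $\ell\times\ell$ matrix whose entries on and above the diagonal are independent and symmetrically distributed. If $\sum_k\E Y_{jk}^2\le1$ for all $j$, and $|Y_{jk}|\le b$ for all $j,k$, then
$$
\mathbb{P}(\|Y\|\ge3+t)\le\ell\,\exp\big(-t^2/(C_0b^2)\big),\qquad t\ge0 .
$$
\end{theorem}

The second is due to Bollob\'as \cite{Bol}. He proved that if $r\ge3$, $0<\eta<1$ and $2^{4/r}<(1-\eta)^{1-\eta}(1+\eta)^{1+\eta}$, then almost every $r$-regular graph has isoperimetric number at least $(1-\eta)r/2$. We take $r=6$ and $\eta=2/3$, and denote by $\partial B$ the set of edges with exactly one end in $B$.

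\begin{theorem}\label{expander}
There is $n_0$ such that for every $n\ge n_0$ there exists a simple $6$-regular graph $G_n$ on $n$ vertices with $|\partial B|\ge|B|$ for every set $B$ of at most $n/2$ vertices.
\end{theorem}

\section{The state associated with a graph and its properties}\label{graph}

Let $G$ be a finite simple graph without isolated vertices. To each edge $e$ we assign a vector space $\Lambda_e=\F^{k_e}$ with $d_e=2^{k_e}\ge2$ elements. At the vertex $i$ we place a particle whose basis is indexed by the letters
$$
x_i=(\kappa_i,(a_{i,e})_{e\ni i})\in\F\times\Lambda_i,\qquad\Lambda_i=\prod_{e\ni i}\Lambda_e .
$$
We call $\kappa_i$ the {\em key} and the $a_{i,e}$ the {\em shields}. Let $\Omega$ be the set of all strings $x=(x_i)$. For an edge $e$ with ends $i,j$, taken in a fixed order, put $x_e=(\kappa_i,a_{i,e};\kappa_j,a_{j,e})$.

For each edge we define a function $D_e$ and a matrix $X_e$ by
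$$
D_e(\kappa,a;\kappa',a')=
\begin{cases}
1,&\kappa=\kappa',\\
\sqrt{d_e},&\kappa\ne\kappa',\ a=a',\\
0,&\text{otherwise},
\end{cases}
\qquad
X_e=\sum_{a,b\in\Lambda_e}(-1)^{a\cdot b}\,s_{ab}\otimes s_{ba},
$$
where $s_{ab}=|0,a\rangle\langle1,b|+|1,b\rangle\langle0,a|$. Functions are identified with diagonal matrices. Up to normalization, $D_e+X_e$ is the bound entangled state of Horodecki, Pankowski, Horodecki and Horodecki \cite{HPHH}, whose Fisher information was computed in \cite{TV,PTBV}.

\begin{definition}
For $x,y\in\Omega$ we set
$$
D(x)=\prod_eD_e(x_e),\qquad X(x,y)=\prod_eX_e(x_e,y_e),\qquad\rho_G=\frac{D+X}{\Tr D}.
$$
The Ising measure $\mu_G$ and the magnetization $M$ are defined, for configurations $\kappa=(\kappa_i)$ of keys, by
$$
\mu_G(\kappa)\propto\prod_{e=\{i,j\}:\ \kappa_i\ne\kappa_j}d_e^{-1/2},\qquad M(\kappa)=\sum_i(-1)^{\kappa_i}.
$$
\end{definition}

Thus the keys of all the edge states that meet at a vertex are identified, in the manner of projected entangled pair states \cite{VWPC}. For other multipartite bound entangled states with keys and shields, see \cite{AH}.

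\begin{proposition}\label{state}
The following statements hold.
\begin{enumerate}[(i)]
\item $X$ is invariant and its entries belong to $\{0,1,-1\}$.
\item If $X(x,y)\ne0$, then $x$ and $y$ have opposite keys at every vertex, and $D(x)=D(y)\ge1$.
\item $X^2=D^2$.
\item Under the probability $D/\Tr D$ on $\Omega$, the keys have law $\mu_G$.
\item $\rho_G$ is a fully PPT state, and $4I^f_{\rho_G}(M/2)=\E_{\mu_G}M^2$ for every regular $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $s_{ab}$ is symmetric, so $X_e$ is unchanged when either factor is transposed. Hence $X$ is invariant. Writing $\bar\kappa=\kappa+1$, we find
\begin{align*}
X_e|\kappa,a;\kappa,b\rangle&=(-1)^{a\cdot b}\,|\bar\kappa,b;\bar\kappa,a\rangle,\\
X_e|\kappa,a;\bar\kappa,a\rangle&=\sum_b(-1)^{a\cdot b}\,|\bar\kappa,b;\kappa,b\rangle,
\end{align*}
and $X_e$ annihilates the other basis vectors. This proves the rest of (i), and (ii). By the orthogonality of characters it also gives $X_e^2=D_e^2$.

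In the sum $\sum_yX(x,y)X(y,z)$ the keys of $y$ are determined by $x$. Each shield belongs to exactly one edge, so the sum over the shields of $y$ factorizes. The result is $\prod_e(X_e^2)(x_e,z_e)=D(x)^2\delta_{x,z}$, which is (iii).

The sum of $D_e$ over its two shields is $d_e^2$ if the two keys agree, and $d_e^{3/2}$ if they do not. This gives (iv).

By (iii) we have $|X|=D$, so $D+X\ge0$. By (ii), $X$ has zero diagonal. Hence $\rho_G$ is an invariant state, and therefore fully PPT. By (ii) again, $X$ commutes with $D$ and anticommutes with $M$. Consequently
$$
(D+X)M(D+X)=M(D-X)(D+X)=0 ,
$$
and Proposition \ref{three}(ii) gives $4I^f_{\rho_G}(M/2)=\Tr\rho_GM^2=\E_{\mu_G}M^2$.
\end{proof}

We estimate the magnetization by Peierls' argument \cite{Pei}.

\begin{proposition}\label{ising}
Let $G=G_n$ be as in Theorem \ref{expander}, with $d_e=d\ge2^{13}$ for all edges. Then
$$
\E_{\mu_G}M^2\ge(1-2^{30}d^{-3})\,n^2 .
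$$
\end{proposition}

\begin{proof}
Put $\tau=d^{-1/2}$, so that $36\tau\le1/2$. A set $B$ of $k$ vertices, with $1\le k\le n/2$, satisfies $|\partial B|\ge\max(6,k)$. For $k\ge6$ this is Theorem \ref{expander}, while for $k\le6$ we have $|\partial B|\ge k(7-k)\ge6$.

Suppose that the keys disagree along every edge of $\partial B$. Reversing the keys in $B$ then multiplies the weight of the configuration by $\tau^{-|\partial B|}$. Since this map is injective, the event in question has probability at most $\tau^{|\partial B|}$.

Let $V_-$ be the set of vertices carrying the less frequent key, with ties decided in favour of the key $1$. If $i\in V_-$, the above event occurs for the connected component $B$ of $i$ in $V_-$. A connected set of $k$ vertices containing $i$ is the range of a walk of length $2(k-1)$ starting at $i$, so there are at most $36^{k-1}$ such sets. Therefore
$$
\mu_G(i\in V_-)\le\sum_{k\ge1}36^{k-1}\tau^{\max(6,k)}\le3\cdot36^5\,\tau^6 .
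$$
Finally, $M^2=(n-2|V_-|)^2\ge n^2-4n|V_-|$, and $12\cdot36^5<2^{30}$.
\end{proof}

\section{Heisenberg scaling for qubits}\label{qubits}

For a binary string $u$ let $|u|$ be the number of ones, so that $J_z|u\rangle=(N/2-|u|)|u\rangle$ for $u\in\{0,1\}^N$. We first show that it is enough to construct the absolute values of the entries of the state.

\begin{proposition}\label{signs}
The following holds for all sufficiently large $N$. Let $p$ be a probability on $\{0,1\}^N$, and let $K$ be a matrix with non-negative entries such that
\begin{enumerate}[(i)]
\item if $K(u,v)>0$, then $u\ne v$ and $p(u)=p(v)>0$;
\item $\sum_vK(u,v)=1$ whenever $p(u)>0$;
\item the matrix with entries $p(u)p(v)K(u,v)$ is invariant;
\item $K(u,v)\le2^{-N/2}$ for all $u,v$.
\end{enumerate}
Then there is a fully PPT state $\rho$ of $N$ qubits with
$$
F_Q(\rho,J_z)\ge\frac1{32}\sum_{u,v}p(u)K(u,v)\,(|v|-|u|)^2 .
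$$
\end{proposition}

\begin{proof}
By (i) and (iii), $K$ is symmetric. Take independent uniform signs $\xi(u,v)=\xi(v,u)$, one for each unordered pair. Let $P$ be the diagonal matrix of $p$, and set
$$
Y_S(u,v)=\xi(\gamma_S(u,v))\sqrt{K(u,v)},\qquad
\rho=P^{1/2}\big(1+\tfrac14Y_\emptyset\big)P^{1/2}.
$$
Then $\Tr\rho=1$ by (i), and (iii) gives
$$
\rho^{\Gamma_S}=P^{1/2}\big(1+\tfrac14Y_S\big)P^{1/2}.
$$
The map $\gamma_S$ permutes the unordered pairs. In view of (ii) and (iv), Theorem \ref{norm} therefore applies to each $Y_S$, with $\ell=2^N$ and $b^2=2^{-N/2}$. There are $2^N$ sets $S$, so
$$
\mathbb{P}\big(\max_S\|Y_S\|\ge4\big)\le4^N\exp(-2^{N/2}/C_0),
$$
which is less than one for large $N$. Fix signs such that $\|Y_S\|\le4$ for every $S$, including $S=\emptyset$. Then $\rho$ is a fully PPT state.

For each value $\lambda>0$ of $p$, let ${\cal H}_\lambda$ be the span of the vectors $|u\rangle$ with $p(u)=\lambda$. By (i) this subspace reduces both $\rho$ and $J_z$, and the eigenvalues of $\rho$ on it are at most $2\lambda$. Its contribution to (\ref{FQ}) is thus at least
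$$
\frac1{2\lambda}\big\|[\rho,J_z]|_{{\cal H}_\lambda}\big\|_2^2
=\frac{\lambda}{32}\sum_{u:\,p(u)=\lambda}\ \sum_vK(u,v)\,(|v|-|u|)^2 .
$$
Summing over $\lambda$ gives the assertion.
\end{proof}

Two binary strings are {\em neighbours} if they differ in exactly one position.

\begin{definition}
A binary cover of $\F\times\Lambda$ is a non-empty set $U$ of binary strings of a fixed length, together with a map $\pi:U\to\F\times\Lambda$, having the following property. For every $u\in U$, the neighbours of $u$ in $U$ are mapped bijectively onto the letters whose key is opposite to that of $\pi(u)$.
\end{definition}

In a binary cover the neighbour relation is a perfect matching between the fibres of any two letters with opposite keys. In particular, all fibres have the same cardinality.

\begin{example}\label{hamming}
Let $\Lambda=\F^k$ with $k\ge2$. Take $U=\{0,1\}^\Lambda$ and
$$
\pi(u)=\Big(\sum_{a\in\Lambda}u_a,\ \sum_{a\in\Lambda}u_a\,a\Big),
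$$
the syndrome map of the extended Hamming code \cite{Ham}. Changing the bit $u_a$ adds $(1,a)$ to $\pi(u)$, so this is a binary cover. Since $k\ge2$, the string of all ones has syndrome zero. Hence complementing all bits leaves $\pi(u)$ unchanged.
\end{example}

\begin{example}\label{cycle}
Let $\Lambda=\F$, and let $U$ and $\pi$ be given by the table
$$
\begin{array}{c|cccccccc}
u&1000&1100&0100&0110&0010&0011&0001&1001\\ \hline
\pi(u)&(0,0)&(1,0)&(0,1)&(1,1)&(0,0)&(1,0)&(0,1)&(1,1)
\end{array}
$$
The neighbours in $U$ of a string are the two strings cyclically adjacent to it in the table, so this is a binary cover. Here $|u|=1$ if the key is $0$, and $|u|=2$ if the key is $1$.
\end{example}

The first cover accommodates the large shields needed for magnetic order. The second makes the key visible to $J_z$.

\begin{theorem}\label{main}
There is a constant $c>0$ such that for every $N$ there exists a fully PPT state $\rho$ of $N$ qubits with
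$$
F_Q(\rho,J_z)\ge cN^2 .
$$
The same state satisfies $I^f_\rho(J_z)\ge\frac12f(0)\,cN^2$ for every regular $f\in{\cal F}_{op}$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Proposition \ref{three}(i). Since there is a product state with $F_Q=N$, we may assume that $N$ is large. Put
$$
d=2^{13},\qquad L=2d^6+4,\qquad n=\lfloor N/(2L)\rfloor,\qquad r=N-nL .
$$
Then $r\ge N/2$ and $n\ge N/(4L)$.

Give all the edges of $G_n$ the value $d_e=d$. Attach to each vertex $i$ of $G_n$ a new vertex $i'$ by an edge with $d_e=2$, and call the resulting graph $G$. Let $\Omega$, $D$ and $X$ be associated with $G$ as in Section \ref{graph}. We have $|\Lambda_i|=2d^6$ and $|\Lambda_{i'}|=2$. We cover the alphabet of $i$ as in Example \ref{hamming}, and that of $i'$ as in Example \ref{cycle}. This takes $nL$ bits in all. A string $u\in\{0,1\}^N$ is accordingly divided into blocks $u_\alpha$, one for each vertex $\alpha$ of $G$, and a remaining block $u_*$ of $r$ bits.

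Call $u$ {\em admissible} if each $u_\alpha$ belongs to the cover at $\alpha$. Applying the covering maps to the blocks, we obtain a string $\pi u\in\Omega$. Every element of $\Omega$ has the same number $R$ of admissible preimages. We write $u\sim v$ if $u$ and $v$ are admissible and $u_\alpha$, $v_\alpha$ are neighbours for every vertex $\alpha$. No condition is imposed on $u_*$ and $v_*$. Define
$$
p(u)=\frac{D(\pi u)}{R\,\Tr D},\qquad
K(u,v)=2^{-r}\,\frac{X(\pi u,\pi v)^2}{D(\pi u)^2}.
$$
The first formula applies when $u$ is admissible, and the second when $u\sim v$ and $X(\pi u,\pi v)\ne0$. In all other cases the value is zero.

We verify the hypotheses of Proposition \ref{signs}. Conditions (i) and (iv) follow from Proposition \ref{state}(i) and (ii). Let $p(u)>0$ and $x=\pi u$. For each $y$ with $X(x,y)\ne0$ there are, by the covering property, exactly $2^r$ strings $v$ with $u\sim v$ and $\pi v=y$. Hence
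$$
\sum_vK(u,v)=\frac{(X^2)(x,x)}{D(x)^2}=1
$$
by Proposition \ref{state}(iii), which is condition (ii).

For condition (iii), note that $p(u)p(v)K(u,v)$ is a constant multiple of the function $w(u,v)$ that equals $X(\pi u,\pi v)^2$ if $u\sim v$ and zero otherwise. Fix a qubit $j$. Since $\gamma_{\{j\}}$ is an involution, it suffices to show that it preserves the value of $w$ at every pair with $w(u,v)\ne0$. This is clear if $j$ lies in the remaining block, or if $u$ and $v$ agree at $j$. Otherwise $j$ lies in the block of a vertex $\alpha$, and it is the {\em only} position at which $u_\alpha$ and $v_\alpha$ differ. Exchanging this bit therefore exchanges the whole blocks $u_\alpha$ and $v_\alpha$. The relation $u\sim v$ is preserved, and $(\pi u,\pi v)$ is replaced by $\gamma_{\{\alpha\}}(\pi u,\pi v)$. Since $X$ is invariant, the value of $w$ is unchanged.

It remains to estimate $\E\Delta^2$, where $\Delta=|v|-|u|$ and the pair $(u,v)$ has law $p(u)K(u,v)$. The keys $\kappa_\alpha$ of $\pi u$ have law $\mu_G$. Conditionally on $(\pi u,\pi v)$, the pair $(u,v)$ is uniformly distributed among the pairs $u\sim v$ with these images.

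For a vertex $i$ of $G_n$, complementing both $u_i$ and $v_i$ preserves this conditional law and changes the sign of $|v_i|-|u_i|$. The same is true for the remaining block. For a new vertex $i'$, on the other hand, $|v_{i'}|-|u_{i'}|=(-1)^{\kappa_{i'}}$ by Example \ref{cycle}. Therefore
$$
\E(\Delta\mid\pi u,\pi v)=\sum_{i\in G_n}(-1)^{\kappa_{i'}} .
$$
Under $\mu_G$ the keys at the vertices of $G_n$ have law $\mu_{G_n}$, because summation over each $\kappa_{i'}$ produces the constant factor $1+2^{-1/2}$. Given these keys, $(-1)^{\kappa_{i'}}$ has mean $t\,(-1)^{\kappa_i}$, where
$$
t=\frac{1-2^{-1/2}}{1+2^{-1/2}}>\frac16 .
$$
Jensen's inequality and Proposition \ref{ising} now give
$$
\E\Delta^2\ge t^2\,\E_{\mu_{G_n}}M^2\ge\frac{n^2}{72}.
$$
By Proposition \ref{signs} there is a fully PPT state with
$$
F_Q(\rho,J_z)\ge\frac{n^2}{32\cdot72}\ge\frac{N^2}{(192L)^2}.\qedhere
$$
\end{proof}

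\begin{remark}
The constant obtained in this way is extremely small. The theorem determines the order of growth, but it gives no advantage over separable states for moderate $N$. We do not know the optimal constant.
\end{remark}

\section{The dependence on the local dimension}\label{dimension}

We begin with a bipartite inequality. An estimate of this type, with a factor of order $q$ in place of $\sqrt q$, underlies the bound of \cite{BHHJS} on the distance between PPT states and private states.

\begin{proposition}\label{corner}
Let $\rho$ be a PPT state on $\mathbb{C}^q\otimes{\cal K}$. Let $E_\pm$ and $E'_\pm$ be pairs of complementary orthogonal projections on $\mathbb{C}^q$ and ${\cal K}$, respectively. Put $\Pi_{st}=E_s\otimes E'_t$ and $\varepsilon=\Tr\rho(\Pi_{+-}+\Pi_{-+})$. Then
$$
2\,\|\Pi_{++}\,\rho\,\Pi_{--}\|_1\le\sqrt{q/2}\;\varepsilon .
$$
\end{proposition}

\begin{proof}
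Let $\Gamma$ be the transposition of ${\cal K}$ in a basis that diagonalizes $E'_\pm$. Set
$$
T=\Pi_{++}\rho\,\Pi_{--},\qquad A=\Pi_{+-}(\rho^\Gamma)^{1/2},\qquad B=\Pi_{-+}(\rho^\Gamma)^{1/2},
$$
so that $T^\Gamma=AB^*$. The matrices $P=AA^*$ and $Q=BB^*$ are positive, and $\Tr P+\Tr Q=\varepsilon$. Their partial transposes are compressions of $\rho$, hence also positive. Positive PPT matrices satisfy the reduction criterion \cite{HH}, that is,
$$
P\le1\otimes\Tr_1P,\qquad Q\le1\otimes\Tr_1Q,
$$
where $\Tr_1$ is the trace over $\mathbb{C}^q$.

For $\eta>0$ put $\alpha=\Tr_1P+\eta$ and $\beta=\Tr_1Q+\eta$. Then
$$
\|(1\otimes\alpha^{-1/4})A\|_4^4=\Tr\big[(1\otimes\alpha^{-1/2})P(1\otimes\alpha^{-1/2})P\big]\le\Tr P ,
$$
and the same holds for $\beta$, $B$ and $Q$. By H\"older's inequality, the matrix $W=(1\otimes\alpha^{-1/4})T^\Gamma(1\otimes\beta^{-1/4})$ satisfies
$$
\|W^\Gamma\|_2=\|W\|_2\le(\Tr P\,\Tr Q)^{1/4}.
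$$
Transposing back, we obtain
$$
T=\big(E_+\otimes(\beta^{1/4})^{\mathsf T}\big)\,W^\Gamma\,\big(E_-\otimes(\alpha^{1/4})^{\mathsf T}\big).
$$
We apply H\"older's inequality with exponents $4,2,4$ and let $\eta\to0$. This gives
$$
\|T\|_1\le(\Tr E_+\,\Tr E_-)^{1/4}(\Tr P\,\Tr Q)^{1/2}\le\sqrt{q/2}\cdot\frac\varepsilon2 .\qedhere
$$
\end{proof}

\begin{definition}
A normalized local Hamiltonian on $(\mathbb{C}^q)^{\otimes N}$ is an operator $H=\frac12\sum_{i=1}^Nz_i$, where $z_i$ is self-adjoint, acts on the $i$-th particle and satisfies $\|z_i\|\le1$.
\end{definition}

Over all states and all such $H$, the maximum of $4I^f_\rho(H)$ is $N^2$.

\begin{theorem}\label{sharp}
Let $q\ge2$, and let $f\in{\cal F}_{op}$ be regular.
\begin{enumerate}[(i)]
\item Let $N\ge2$, and let $\rho$ be a state on $(\mathbb{C}^q)^{\otimes N}$ with $\rho^{\Gamma_{\{i\}}}\ge0$ for every $i$. Then every normalized local Hamiltonian satisfies
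$$
4I^f_\rho(H)\le\Big(1-\frac1{8\sqrt q}\Big)N^2 .
$$
\item For every $N\ge n_0$ there are a fully PPT state $\rho$ on $(\mathbb{C}^q)^{\otimes N}$ and a normalized local Hamiltonian $H$, both independent of $f$, such that
$$
4I^f_\rho(H)\ge\Big(1-\frac{2^{40}}{\sqrt q}\Big)N^2 .
$$
\end{enumerate}
In particular, both bounds hold for $F_Q(\rho,H)$.
\end{theorem}

\begin{proof}
(i) Put $\bar z=\frac1N\sum_iz_i$ and $\delta=1-I^f_\rho(\bar z)$, so that $4I^f_\rho(H)=(1-\delta)N^2$. The $z_i$ commute, and we regard them as random variables in the state $\rho$. Let $y=1-|\bar z|$, so that $0\le y\le1-\bar z^2$. Proposition \ref{three}(iii) gives
\begin{equation}\label{small}
\E y\le\delta,\qquad\|\rho^{1/2}\bar z\rho^{1/2}\|_1\le\sqrt\delta .
\end{equation}

Counting zero as positive, call the particle $i$ {\em discordant} if $z_i$ and $N\bar z-z_i$ have different signs. We claim that there are at most $2Ny$ discordant particles. This is trivial if $y\ge1/2$. If $y<1/2$, then $|N\bar z|>1$, so every $N\bar z-z_i$ has the sign $s$ of $\bar z$. Each discordant particle then contributes at least one to the sum $\sum_i(1-sz_i)=Ny$, whose terms are non-negative. This proves the claim. By (\ref{small}), some particle $i$ is discordant with probability $\varepsilon\le2\delta$.

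We use Proposition \ref{corner} for the bipartition between this particle and the others, with the projections given by the signs of $z_i$ and of $N\bar z-z_i$. Let $Z=\Pi_{++}-\Pi_{--}$. We have $|\bar z-Z|=y$ when $i$ is not discordant, and $|\bar z-Z|\le1$ when it is. Hence
\begin{equation}\label{close}
\|\rho^{1/2}(\bar z-Z)\rho^{1/2}\|_1\le\E|\bar z-Z|\le\delta+\varepsilon .
\end{equation}

Put $\sigma_+=\rho^{1/2}\Pi_{++}\rho^{1/2}$ and $\sigma_-=\rho^{1/2}\Pi_{--}\rho^{1/2}$. The polar decompositions of $\Pi_{++}\rho^{1/2}$ and $\Pi_{--}\rho^{1/2}$ show that $\Tr\sigma_+^{1/2}\sigma_-^{1/2}\le\|\Pi_{++}\rho\,\Pi_{--}\|_1$. By the Powers--St{\o}rmer inequality \cite{PSt} and Proposition \ref{corner},
$$
\|\rho^{1/2}Z\rho^{1/2}\|_1=\|\sigma_+-\sigma_-\|_1\ge\|\sigma_+^{1/2}-\sigma_-^{1/2}\|_2^2\ge1-\varepsilon-\sqrt{q/2}\;\varepsilon .
$$
Combining this with (\ref{small}), (\ref{close}) and $\varepsilon\le2\delta$, we get
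$$
1\le\sqrt\delta+(5+\sqrt{2q})\,\delta\le\sqrt\delta+5\sqrt q\,\delta .
$$
If $\delta<1/(8\sqrt q)$, the right hand side is less than $\frac13+\frac58<1$. This proves (i).

(ii) There is nothing to prove if $q\le2^{80}$. Otherwise let $d$ be the largest power of two with $2d^6\le q$. Then $d\ge2^{13}$ and $d^{-3}\le2^4q^{-1/2}$. The particles of the state $\rho_{G_N}$, with all $d_e=d$, have dimension $2d^6$. We embed each of them in $\mathbb{C}^q$ and extend $z_i=(-1)^{\kappa_i}$ by zero. The conclusion follows from Propositions \ref{state}(v) and \ref{ising}.
\end{proof}

\section{Some consequences}

\subsection{The threshold for qubits}

For $q=2$, Theorem \ref{sharp}(i) shows that a state of $N\ge2$ qubits which is PPT with respect to each single qubit satisfies
$$
F_Q(\rho,J_z)\le0.92\,N^2 .
$$
The class of bound entangled states considered in \cite{CPHH} therefore cannot approach the coefficient of the GHZ state. By Theorem \ref{sharp}(ii) this obstruction disappears as the local dimension grows, even if all bipartitions are required to be PPT.

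\subsection{Entanglement depth}

A state is {\em $k$-producible} if it is a mixture of pure states that factorize into groups of at most $k$ particles. For qubits such a state satisfies $F_Q(\rho,J_z)\le kN$ \cite{Hyllus,Toth}. The states of Theorem \ref{main} are thus not $k$-producible for any $k<cN$, although they are undistillable across every bipartition.

\subsection{White noise}

\begin{proposition}
For large $N$, the state $\rho$ constructed in the proof of Theorem \ref{main} satisfies
$$
F_Q\big((1-\eta)\rho+\eta\,2^{-N}1,\,J_z\big)\ge(1-\eta)^2\,\frac{N^2}{(192L)^2},\qquad0\le\eta\le1 .
$$
\end{proposition}

\begin{proof}
For fixed keys, the average of $D_e$ over its shields is at most one. Hence $\Tr D\le|\Omega|$, and every non-zero value $\lambda$ of $p$ is at least $1/(R|\Omega|)\ge2^{-N}$. The eigenvalues of the noisy state on ${\cal H}_\lambda$ are therefore still at most $2\lambda$, while its commutator with $J_z$ is $(1-\eta)[\rho,J_z]$. The last step in the proof of Proposition \ref{signs} now applies with the additional factor $(1-\eta)^2$.
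\end{proof}

\end{document}
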